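\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist{itemsep=0pt,topsep=3pt}
\setlist[enumerate,1]{label=(\arabic*),ref=(\arabic*)}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{IntroThm}{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lpath}{P^\triangleleft}
\newcommand{\rpath}{P^\triangleright}
\newcommand{\pad}{{\bullet}}
\renewcommand{\emptyset}{\varnothing}
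\DeclareMathOperator*{\bigjoin}{\bigstar}
\DeclareMathOperator{\bx}{box}

\title{Higher excision via padding:\\ a short proof of Walde's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short and self-contained proof of Walde's theorem, which
  identifies the higher Segal conditions with excision conditions on the
  simplex category $\Delta$ and the cyclic category $\Lambda$.
  One retraction and the pasting law for pullbacks reduce an arbitrary
  strongly biCartesian cube to cubes of coface maps.
\end{abstract}

\tableofcontents

\section{Introduction}

Segal objects, as used by Rezk~\cite{Rezk}, are simplicial objects whose
simplices can be recovered from their spines.
Dyckerhoff and Kapranov~\cite{DK} placed this condition at the bottom of a
hierarchy of \emph{higher Segal conditions}, in which triangulations of
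cyclic polytopes take over the role of the spine.
For instance, the lower $(2k-1)$-Segal condition asks that an $n$-simplex be
determined by those faces which are spanned by $k$ disjoint edges of the form
$\{i,i+1\}$.

In 2019, Walde found a description of this hierarchy that refers only to
pullbacks and pushouts. The goal of this note is a simpler proof of his result.

\begin{IntroThm}[Walde {\cite[Theorem~7.2.2]{Walde}};
  Theorem~\ref{thm:main} below]
  Let $k\geq1$ and let $\cX$ be a simplicial object in an $\infty$-category
  with finite limits. Then $\cX$ is
  \begin{enumerate}
  \item lower $(2k-1)$-Segal,
  \item lower $2k$-Segal,
  \item upper $2k$-Segal,
  \item $2k$-Segal
  \end{enumerate}
  if and only if it sends to a limit diagram every $(k+1)$-dimensional cube in
  $\Delta$ which, respectively,
  \begin{enumerate}
  \item is strongly biCartesian,
  \item is strongly biCartesian and left active,
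  \item is strongly biCartesian and right active,
  \item becomes strongly biCartesian in $\Lambda$.
  \end{enumerate}
\end{IntroThm}

The simplest strongly biCartesian cubes are the \emph{gapped} ones, which
arise by deleting $k+1$ pairwise non-adjacent elements from a linearly ordered
set. Most of the difficulty of the theorem lies in passing from gapped cubes to
arbitrary ones, whose maps need not be injective.

Our method can be seen in the smallest example. On the left below is a
biCartesian square which expresses unitality of $2$-Segal objects.
\[
  \begin{tikzcd}
    11'\ar[r]\ar[d]&011'\ar[d]\\
    1\ar[r]&01
  \end{tikzcd}
  \qquad\qquad
  \begin{tikzcd}[row sep=small]
    \pad\pad\ar[r]\ar[d]&0\pad\pad\ar[d]\\
    \pad11'\pad\ar[r]\ar[d]&0\pad11'\pad\ar[d]\\
    \pad1\pad\ar[r]&0\pad1\pad
  \end{tikzcd}
\]
We pad the fiber over $1$ with a new point $\pad$ on each side. This gives the
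lower square on the right, which has the original square as a retract.
Between the padding points we are free to put any ordered set, including the
empty one; this gives the top row. Now the outer rectangle is a gapped square
and the upper square is a pasting of two gapped squares. If $\cX$ sends these
three gapped squares to pullbacks, then by the pasting law it does the same
for the lower square, and hence for its retract.
We show that this argument applies to every strongly biCartesian cube.

\subsection{Methods and structure of the paper}

To our knowledge, the proof in~\cite{Walde} is the only one in the literature;
the later accounts \cite{Dyckerhoff,HL,Hackney} refer to it.
It classifies the strongly biCartesian cubes in $\Delta$ and in $\Lambda$ and
decomposes them into primitive ones. It then removes the non-injective maps one
direction at a time, using Joyal duality, split cosimplicial objects and Kan
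extensions relative to a Cartesian fibration. Finally it reaches the Segal
conditions through a calculus of covers and refinements.

The proof given here has three parts, which follow the preliminaries of
Section~\ref{sec:prelim}.
\begin{itemize}
\item
  In Section~\ref{sec:cubes} we record necessary conditions for a cube to be
  strongly biCartesian. This is the easy half of the classification in
  \cite[Propositions~4.1.4 and~4.2.4]{Walde}, and our arguments for it are
  essentially Walde's. We need the other half only for gapped cubes, where it
  takes a few lines. In particular, the analysis of general pushouts in
  $\Lambda$ is avoided.
\item
  Section~\ref{sec:padding} contains the padding argument, which is the main
  new point. It treats all directions of a cube, injective or not, and all four
  cases of the theorem at once; it replaces Sections~4.3 and~6
  of~\cite{Walde}.
\item
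  In Section~\ref{sec:Segal} we compare gapped cubes with the Segal conditions,
  by building the simplex from the lower triangulation one gapped subset at a
  time. We also deduce the theorem there.
\end{itemize}

The closest precursor of the padding argument is the proof by Feller, Garner,
Kock, Proulx and Weber~\cite{FGKPW} that $2$-Segal spaces are unital.
Following G\'alvez-Carrillo, Kock and Tonks~\cite{GKT}, they cancel a
degeneracy against an inner face, and they treat the one remaining square by a
retraction. We owe to them the idea of combining retracts with the pasting law.
What we add is to retract first, in a uniform way, so that one can afterwards
cancel against the empty ordered set.

Gapped cubes appear in~\cite{Walde} as primitive strongly biCartesian
intersection cubes. The name is taken from Hackney and Lynd~\cite{HL}, who
adopt these cubes as a definition on the strength of Walde's theorem.
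The sliding step in Section~\ref{sec:Segal} is their argument
(\cite[Lemma~3.9]{HL}, \cite[Lemma~11]{Hackney}; compare
\cite[Proposition~5.2.3]{Walde}).
The combinatorics behind Lemma~\ref{lem:nonfaces} and the lexicographic
filtration is known in commutative algebra, as the case $t=2$ of results of
Ene, Herzog and Qureshi on $t$-spread ideals~\cite{EHQ}.
We include proofs of all these statements and rely only on basic properties of
limits.

\subsection{Categorical conventions}

We use $\infty$-categories in the sense of~\cite{HTT} and regard ordinary
categories as $\infty$-categories. Throughout, $\cC$ is an $\infty$-category
with finite limits, $\cX\colon\Delta^\op\to\cC$ is a simplicial object,
$k\geq1$ is an integer and $S$ is a set with $k+1$ elements.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The simplex category}

Let $\Delta_+$ be the category of finite linearly ordered sets and weakly
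monotone maps, and let $\Delta$ be the full subcategory of nonempty ones.
We write $[n]=\{0<\dots<n\}$ and denote the join (ordered disjoint union) by
$\star$. The \textbf{path objects} of $\cX$ are
$\lpath\cX=\cX([0]\star-)$ and $\rpath\cX=\cX(-\star[0])$.
A diagram in $\Delta$ is \textbf{left active} if all its maps preserve the
minimum, and \textbf{right active} if all its maps preserve the maximum.
A map \textbf{misses} the elements outside its image.
An \textbf{edge} of a linearly ordered set is a pair of adjacent elements.

\subsection{The cyclic category}
\label{sec:cyclic}

We use the periodic model of Connes' category $\Lambda$
(\cite{Connes}; see \cite[Appendix~B]{NS}). It has the same objects as
$\Delta$. Order $\BZ\times N$ lexicographically and call
$(a,x)\mapsto(a+1,x)$ the shift. A morphism $M\to N$ in $\Lambda$ is a monotone
map $\BZ\times M\to\BZ\times N$ commuting with the shift, taken up to
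composition with powers of the shift. It has an underlying map of sets
$M\to N$. The canonical functor $\Delta\to\Lambda$ sends $f$ to
$\mathrm{id}\times f$.

If $p\colon\BZ\times N\to\BZ$ represents a morphism $N\to[0]$, then the interval
$p^{-1}(0)$ projects bijectively to $N$. It thus defines a cyclic rotation of
the order of $N$, and every rotation occurs. Morphisms over $[0]$ are the same
as monotone maps between these intervals. Hence
$\Lambda_{/[0]}\simeq\Delta$, and the canonical functor is the projection from
this slice. Like every slice projection, it preserves pullbacks and reflects
both pullbacks and pushouts.

\subsection{Cartesian cubes}

Write $\cP(S)$ for the poset of subsets of $S$.
A cube $U\colon\cP(S)\to\cC$ is \textbf{Cartesian} if the map
$\gamma(U)\colon U(\emptyset)\to\lim_{T\neq\emptyset}U(T)$ is an equivalence.
For $s\in S$, we can view an $S$-cube as a map of $(S\setminus\{s\})$-cubes.
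We need three standard facts (see for instance \cite[Section~3]{HL}).
\begin{enumerate}[label=(C\arabic*),ref=(C\arabic*)]
\item\label{C:id}
  An identity map of $(S\setminus\{s\})$-cubes is a Cartesian $S$-cube.
\item\label{C:paste}
  Let $U\to V\to W$ be maps of $(S\setminus\{s\})$-cubes such that $V\to W$ is
  Cartesian. Then $U\to V$ is Cartesian if and only if $U\to W$ is.
\item\label{C:retract}
  A retract of a Cartesian cube is Cartesian.
\end{enumerate}
Indeed, $U\to V$ is Cartesian precisely if the square $\gamma(U)\to\gamma(V)$
is a pullback, which gives \ref{C:id} and reduces \ref{C:paste} to the pasting
law for pullbacks \cite[Lemma~4.4.2.1]{HTT}. Fact~\ref{C:retract} holds because
$\gamma$ is a functor and equivalences are closed under retracts.

By a \textbf{cube in $\Delta$} or in $\Lambda$ we mean a functor $Q$ defined on
$\cP(S)^\op$; so all such cubes have dimension $k+1$. The maps
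$f_s\colon Q(\{s\})\to Q(\emptyset)$ are the \textbf{prongs} of $Q$.
The cube is \textbf{strongly biCartesian} if each $2$-dimensional face is both
a pullback and a pushout. A cube in $\Delta$ is \textbf{$\cX$-local} if $\cX$
sends it to a Cartesian cube.

\subsection{Membrane objects}

A \textbf{complex} on $M\in\Delta$ is a nonempty set $K$ of subsets of $M$
which is closed under passing to subsets. Extend $\cX$ to $\Delta_+$ by letting
$\cX(\emptyset)$ be terminal, and put
$\cX(K)=\lim_{\sigma\in K^\op}\cX(\sigma)$.
Then $\cX(\cP(M))\simeq\cX(M)$, and the following hold.
\begin{enumerate}[label=(M\arabic*),ref=(M\arabic*)]
\item\label{M:glue}
  $\cX(K\cup K')\simeq\cX(K)\times_{\cX(K\cap K')}\cX(K')$.
\item\label{M:Cech}
  If $K=\bigcup_{a\in A}\cP(I_a)$ with $A$ finite, then
  $\cX(K)\simeq
  \lim_{\emptyset\neq T\subseteq A}\cX\bigl(\bigcap_{a\in T}I_a\bigr)$.
\end{enumerate}
For \ref{M:glue}, the nerve of $K\cup K'$ is the union of the nerves of $K$ and
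$K'$, so \cite[Proposition~4.4.2.2]{HTT} applies. For \ref{M:Cech}, the functor
$T\mapsto\bigcap_{a\in T}I_a$ from $(\cP(A)\setminus\{\emptyset\})^\op$ to $K$
is cofinal, because it has the left adjoint
$\sigma\mapsto\{a\mid\sigma\subseteq I_a\}$
(compare \cite[Remark~5.1.1]{Walde}).

\section{Strongly biCartesian cubes in
  \texorpdfstring{$\Delta$ and $\Lambda$}{Delta and Lambda}}
\label{sec:cubes}

\subsection{Gapped cubes}

\begin{Def}
  A subset $G$ of $M\in\Delta$ is \textbf{gapped} if it consists of $k+1$
  pairwise non-adjacent elements. The \textbf{gapped cube} $(M,G)$ is the cube
  of inclusions $T\mapsto M\setminus T$, for $T\subseteq G$. We view it as an
  $S$-cube via any bijection $S\cong G$.
\end{Def}

The cube $(M,G)$ is left active if $\min M\notin G$ and right active if
$\max M\notin G$.

\begin{Lem}
  \label{lem:gapped}
  Every gapped cube $(M,G)$ is strongly biCartesian in $\Delta$.
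  If $\min M\notin G$ or $\max M\notin G$, then it is also strongly biCartesian
  in $\Lambda$.
\end{Lem}

\begin{proof}
  A $2$-dimensional face consists of a set $R\supseteq M\setminus G$, two
  subsets $I=R\setminus\{a\}$ and $J=R\setminus\{b\}$ with $a\neq b$ in $G$,
  and $I\cap J$. It is a pullback in $\Delta$, hence in $\Lambda$.
  Since an element of $M\setminus G$ lies between $a$ and $b$, every edge of
  $R$ lies in $I$ or in $J$. So monotone maps on $I$ and $J$ which agree on
  $I\cap J$ glue uniquely to a monotone map on $R$, and the face is a pushout
  in $\Delta$.

  Under the additional assumption, no two elements of $\BZ\times G$ are adjacent
  in $\BZ\times M$, so every edge of $\BZ\times R$ lies in $\BZ\times I$ or in
  $\BZ\times J$. Hence monotone maps commuting with the shift glue uniquely in
  the same way. Now fix a morphism out of $I\cap J$ in $\Lambda$ and a
  representative $\varphi$ of it. Since $I\cap J\neq\emptyset$, each extension
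  of this morphism to $I$, $J$ or $R$ has exactly one representative extending
  $\varphi$. Thus the face is a pushout in $\Lambda$.
\end{proof}

\subsection{The fibers of a strongly biCartesian cube}

\begin{Lem}
  \label{lem:square}
  Let $f\colon I\to N$ and $g\colon J\to N$ be the prongs of a biCartesian
  square in $\Delta$.
  \begin{enumerate}[label=(\alph*),ref=(\alph*)]
  \item\label{it:single}
    For each $i\in N$, one of the fibers $f^{-1}(i)$ and $g^{-1}(i)$ is a
    singleton.
  \item\label{it:adjacent}
    If $f$ misses $i$ and $g$ misses $j$, then $i$ and $j$ are not adjacent.
  \end{enumerate}
\end{Lem}

\begin{proof}
  The underlying set functor $\Delta([0],-)$ preserves limits, so the fourth
  corner $P$ is the set $I\times_NJ$.

  \ref{it:single}
  If we had $a<a'$ in $f^{-1}(i)$ and $b<b'$ in $g^{-1}(i)$, then $(a,b')$ and
  $(a',b)$ would be incomparable in $P$. So one fiber has at most one element,
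  and by symmetry it remains to treat the case $f^{-1}(i)=\emptyset$.
  Write $\chi_{>x}$ and $\chi_{\geq x}$ for the indicator maps to $[1]$.
  If $g^{-1}(i)$ is empty too, then the distinct maps $\chi_{>i}$ and
  $\chi_{\geq i}$ have the same composites with $f$ and with $g$.
  If $g^{-1}(i)$ contains elements $b<b'$, then $\chi_{>i}f\colon I\to[1]$ and
  $\chi_{>b}\colon J\to[1]$ agree on $P$, but $\chi_{>b}$ does not factor
  through $g$. Both cases contradict the pushout property.

  \ref{it:adjacent}
  Suppose that $i$ and $j$ are adjacent and let $\tau\colon N\to N$ swap them.
  Then $\tau f$ and $\tau g$ are monotone and agree on $P$, so they are induced
  by a monotone map $N\to N$. As $f$ and $g$ are jointly surjective
  by~\ref{it:single}, this map equals $\tau$, which is not monotone.
\end{proof}

\begin{Cor}
  \label{cor:normal}
  Let $Q$ be a strongly biCartesian cube in $\Delta$ with prongs $f_s$ and put
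  $N=Q(\emptyset)$. There is a function $c\colon N\to S$ such that, with
  $F_i=f_{c(i)}^{-1}(i)$, we have
  \begin{equation}
    \label{eq:normal}
    Q(T)\cong\bigjoin_{i\in N}Q_i(T),
    \qquad
    Q_i(T)=
    \begin{cases}
      F_i&\text{if }c(i)\in T,\\
      \{i\}&\text{if }c(i)\notin T,
    \end{cases}
  \end{equation}
  naturally in $T$. Moreover, $c$ is constant on every interval of $N$ on which
  all $F_i$ are empty.
\end{Cor}

\begin{proof}
  By Lemma~\ref{lem:square}\ref{it:single} we can choose $c(i)$ such that
  $f_s^{-1}(i)$ is a singleton for all $s\neq c(i)$.
  All $2$-dimensional faces of $Q$ are pullbacks of sets, so the fiber of
  $Q(T)\to N$ over $i$ is $\prod_{t\in T}f_t^{-1}(i)$. Its projection to
  $Q_i(T)$ is a monotone bijection, which proves~\eqref{eq:normal}.
  The last claim is Lemma~\ref{lem:square}\ref{it:adjacent}.
\end{proof}

\begin{Cor}
  \label{cor:ends}
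  Let $Q$ be a cube in $\Delta$ which becomes strongly biCartesian in $\Lambda$,
  and put $N=Q(\emptyset)$. Then $Q$ is strongly biCartesian, and there are no
  $s\neq t$ such that $f_s$ misses $\min N$ and $f_t$ misses $\max N$.
\end{Cor}

\begin{proof}
  By Section~\ref{sec:cyclic}, every rotation of the order of $N$ lifts the
  image of $Q$ to a strongly biCartesian cube in $\Lambda_{/[0]}\simeq\Delta$
  with the same underlying maps of sets. The trivial rotation gives $Q$ itself.
  If $s$ and $t$ existed, then $N$ would have at least two elements, and a
  rotation making $\max N$ and $\min N$ adjacent would contradict
  Lemma~\ref{lem:square}\ref{it:adjacent}.
\end{proof}

\section{Reduction to gapped cubes}
\label{sec:padding}

\subsection{Padding}

Let $Q$ be a strongly biCartesian cube in $\Delta$ with prongs $f_s$ and put
$N=Q(\emptyset)$. The following definition keeps track of endpoints; it matters
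only for the even Segal conditions.

\begin{Def}
  A gapped cube $(M,G)$ is \textbf{adapted to $Q$} if we can write
  $G=\{g_s\mid s\in S\}$ in such a way that $g_s=\min M$ only if $f_s$ misses
  $\min N$, and $g_s=\max M$ only if $f_s$ misses $\max N$.
\end{Def}

\begin{Thm}
  \label{thm:padding}
  If all gapped cubes adapted to $Q$ are $\cX$-local, then $Q$ is $\cX$-local.
\end{Thm}

We first state the formal part of the argument, whose proof is given in the
next subsection. Let $(\cD_s)_{s\in S}$ be categories. A family of morphisms
$u_s\colon A_s\to B_s$ in $\cD_s$ spans a cube $\bx(u)$ in $\prod_s\cD_s$: its
value at $T$ has the component $A_s$ for $s\in T$ and $B_s$ for $s\notin T$.
We call it the \textbf{box} with \textbf{sides} $u_s$.

\begin{Lem}[Box lemma]
  \label{lem:box}
  Suppose that each $\cD_s$ has an initial object $\emptyset$ and a class of
  morphisms, called elementary, such that every morphism $\emptyset\to B$ is a
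  (possibly empty) composite of elementary ones.
  If a functor $\cY\colon(\prod_s\cD_s)^\op\to\cC$ sends all boxes with
  elementary sides to Cartesian cubes, then it sends all boxes to Cartesian
  cubes.
\end{Lem}

\begin{proof}[Proof of Theorem~\ref{thm:padding}]
  Take $c$, $F_i$ and $Q_i$ from Corollary~\ref{cor:normal}.
  Define the \textbf{padded join}
  \[
    \Phi\colon\prod_{i\in N}\Delta_+\longrightarrow\Delta,
    \qquad
    \Phi(B)=\bigjoin_{i\in N}
    \begin{cases}
      [0]\star B_i\star[0]&\text{if }F_i\neq\emptyset,\\
      B_i&\text{if }F_i=\emptyset.
    \end{cases}
  \]
  The copies of $[0]$ are the padding points. There is at least one, because
  $Q(S)\cong\bigjoin_iF_i$ is nonempty; so $\Phi$ does take values in $\Delta$.
  We write the domain of $\Phi$ as $\prod_s\cD_s$ with
  $\cD_s=\prod_{c(i)=s}\Delta_+$. Call a morphism of $\cD_s$ elementary if it
  is a componentwise inclusion which misses exactly one element in total.
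  Every object of $\cD_s$ is reached from the initial one by adding one element
  at a time.

  \emph{Step 1: $\Phi$ sends boxes with elementary sides to gapped cubes adapted
  to $Q$.}
  The image of such a box has the form $T\mapsto M\setminus\{g_s\mid s\in T\}$,
  where $M=\Phi(B)$ and each $g_s$ lies in some $B_i$ with $c(i)=s$.
  Let $s\neq t$, and let $g_s\in B_i$ and $g_t\in B_j$ with, say, $i<j$.
  Since $c(i)\neq c(j)$, there is an $l$ with $i\leq l\leq j$ and
  $F_l\neq\emptyset$. One of the two padding points around $B_l$ then lies
  between $g_s$ and $g_t$. So the cube is gapped.
  If $g_s\in B_i$ is the minimum of $M$, then no padding point precedes it, so
  $F_l=\emptyset$ for all $l\leq i$. Hence $c(\min N)=c(i)=s$, and $f_s$ misses
  $\min N$. The case of the maximum is symmetric.

  By Lemma~\ref{lem:box}, applied to $\cY=\cX\circ\Phi^\op$, the image of
  \emph{every} box under $\Phi$ is therefore $\cX$-local.

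  \emph{Step 2: $Q$ is a retract of the image of a box.}
  The cube $T\mapsto(Q_i(T))_{i\in N}$ is the box with sides
  $(F_i\to\{i\})_{c(i)=s}$. Let $Q'$ be its image under $\Phi$.
  By~\eqref{eq:normal}, $Q(T)$ is the complement of the padding points in
  $Q'(T)$. Define a monotone retraction $Q'(T)\to Q(T)$ by sending the left and
  right padding points around $Q_i(T)$ to $\min Q_i(T)$ and $\max Q_i(T)$,
  respectively. These exist because we only pad when $F_i\neq\emptyset$.
  The retraction is natural in $T$, since each map in the cube $Q_i$ is an
  identity or the map $F_i\to\{i\}$, and so preserves minimum and maximum.

  It follows from \ref{C:retract} that $Q$ is $\cX$-local.
\end{proof}

\subsection{Proof of the box lemma}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
  We use induction on the number of sides that are not elementary; the
  hypothesis is the case where there are none. Given a box with a
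  non-elementary side $u_s$, keep all other sides fixed. Call a morphism of
  $\cD_s$ \emph{good} if putting it in place of $u_s$ gives a box which $\cY$
  sends to a Cartesian cube.
  Elementary morphisms are good by induction, and identities are good
  by~\ref{C:id}. Since $\cY$ is contravariant, \ref{C:paste} says:
  \[
    \text{if $v$ is good, then $w$ is good if and only if $w\circ v$ is good.}
  \]
  So good morphisms are closed under composition, and all morphisms out of
  $\emptyset$ are good. Taking $v\colon\emptyset\to A_s$ and
  $w=u_s\colon A_s\to B_s$ shows that $u_s$ is good.
\end{proof}

\section{Higher Segal conditions}
\label{sec:Segal}

\subsection{The Segal complex}

For $n\geq2k$, let $L_n$ be the complex of those subsets of $[n]$ which are
contained in a union of $k$ disjoint edges. It is the lower triangulation of
the $(2k-1)$-dimensional cyclic polytope with vertex set $[n]$.

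\begin{Def}
  The simplicial object $\cX$ is
  \begin{itemize}
  \item
    \textbf{lower $(2k-1)$-Segal} if $\cX([n])\to\cX(L_n)$ is an equivalence
    for all $n\geq2k$;
  \item
    \textbf{lower $2k$-Segal} if $\lpath\cX$ is lower $(2k-1)$-Segal;
  \item
    \textbf{upper $2k$-Segal} if $\rpath\cX$ is lower $(2k-1)$-Segal;
  \item
    \textbf{$2k$-Segal} if it is lower and upper $2k$-Segal.
  \end{itemize}
\end{Def}

By \ref{M:Cech}, these are exactly the definitions of
\cite[Section~7.1]{Walde}. For their agreement with the polytopal definitions
in the even case, see \cite[Proposition~2.7]{Poguntke}.

\begin{Lem}
  \label{lem:nonfaces}
  A subset of $[n]$ belongs to $L_n$ if and only if it contains no gapped subset
  of $[n]$.
\end{Lem}

\begin{proof}
  A gapped subset meets each edge at most once, so $k$ edges cannot cover it.
  For the converse we prove the following, for all $m\geq0$, by induction on the
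  size of a linearly ordered set $N$ with $|N|\geq2m$: if $\sigma\subseteq N$
  has no $m+1$ elements which are pairwise non-adjacent in $N$, then $m$
  disjoint edges cover $\sigma$. This is clear if $m=0$ or $|N|=2m$.
  Otherwise, if $\min N\notin\sigma$, delete $\min N$. If $\min N\in\sigma$,
  use the first edge of $N$, delete its two elements, and apply the induction
  hypothesis with $m-1$.
\end{proof}

For $G$ gapped in $M$, consider the complex
\[
  H(M,G)=\{\sigma\subseteq M\mid G\not\subseteq\sigma\}
  =\bigcup_{g\in G}\cP(M\setminus\{g\}).
\]
By \ref{M:Cech}, the cube $(M,G)$ is $\cX$-local if and only if
$\cX(M)\to\cX(H(M,G))$ is an equivalence. This gives the usual principle of
horn attachment (compare \cite[Lemma~5.1.3]{Walde}).

\begin{Lem}
  \label{lem:attach}
  Let $K\subseteq K'$ be complexes with
  $K'\setminus K=\{\sigma\mid G\subseteq\sigma\subseteq M\}$, where $(M,G)$ is
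  an $\cX$-local gapped cube. Then $\cX(K')\to\cX(K)$ is an equivalence.
\end{Lem}

\begin{proof}
  We have $K'=K\cup\cP(M)$ and $K\cap\cP(M)=H(M,G)$. By \ref{M:glue}, the map is
  a base change of $\cX(M)\to\cX(H(M,G))$.
\end{proof}

\subsection{Segal = gapped = weakly excisive}

The remaining ingredient is the following comparison.

\begin{Thm}
  \label{thm:Segal}
  A simplicial object $\cX$ is lower $(2k-1)$-Segal if and only if all gapped
  cubes are $\cX$-local.
\end{Thm}

We postpone its proof for a moment and derive Walde's theorem.

\begin{Thm}
  \label{thm:main}
  Let $k\geq1$. A simplicial object $\cX$ in an $\infty$-category with finite
  limits is
  \begin{enumerate}
  \item\label{it:odd}
    lower $(2k-1)$-Segal if and only if all strongly biCartesian $(k+1)$-cubes
    in $\Delta$ are $\cX$-local;
  \item\label{it:lower}
    lower $2k$-Segal if and only if all left active strongly biCartesian
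    $(k+1)$-cubes in $\Delta$ are $\cX$-local;
  \item\label{it:upper}
    upper $2k$-Segal if and only if all right active strongly biCartesian
    $(k+1)$-cubes in $\Delta$ are $\cX$-local;
  \item\label{it:even}
    $2k$-Segal if and only if all $(k+1)$-cubes in $\Delta$ which become
    strongly biCartesian in $\Lambda$ are $\cX$-local.
  \end{enumerate}
\end{Thm}

In the terminology of~\cite{Walde}, the four conditions on cubes say that $\cX$
is weakly $k$-excisive, lower weakly $k$-$\Lambda$-excisive, upper weakly
$k$-$\Lambda$-excisive and weakly $k$-$\Lambda$-excisive, respectively.

\begin{proof}
  In each of the four cases, let $\mathcal Q$ be the class of cubes in the
  statement, and let $\mathcal G$ be the class of gapped cubes $(M,G)$ subject
  to the following restriction:
  \begin{center}
    \ref{it:odd} none;\qquad
    \ref{it:lower} $\min M\notin G$;\qquad
    \ref{it:upper} $\max M\notin G$;\qquad
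    \ref{it:even} $\min M\notin G$ or $\max M\notin G$.
  \end{center}
  Up to isomorphism, the second and third classes are the images of the first
  under $[0]\star-$ and $-\star[0]$, and the fourth is their union.
  So Theorem~\ref{thm:Segal}, applied to $\cX$ or its path objects, shows that
  the Segal condition in question holds if and only if all cubes in
  $\mathcal G$ are $\cX$-local.

  By Lemma~\ref{lem:gapped} we have $\mathcal G\subseteq\mathcal Q$, which
  proves ``if''. For ``only if'', let $Q\in\mathcal Q$. Then $Q$ is strongly
  biCartesian, and every gapped cube adapted to $Q$ lies in $\mathcal G$.
  This is trivial in case~\ref{it:odd}. In cases \ref{it:lower}
  and~\ref{it:upper} it holds because no prong misses the minimum, respectively
  the maximum. In case~\ref{it:even} it is Corollary~\ref{cor:ends}.
  Hence $Q$ is $\cX$-local by Theorem~\ref{thm:padding}.
\end{proof}

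\begin{Cor}[{\cite[Corollary~7.2.3]{Walde}}]
  A functor $\Lambda^\op\to\cC$ restricts to a $2k$-Segal simplicial object if
  and only if it sends all strongly biCartesian $(k+1)$-cubes in $\Lambda$ to
  Cartesian cubes.
\end{Cor}

\begin{proof}
  Any morphism $Q(\emptyset)\to[0]$ lifts a cube $Q$ in $\Lambda$ to
  $\Lambda_{/[0]}\simeq\Delta$. Now apply
  Theorem~\ref{thm:main}\ref{it:even}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Segal}]
  The set $[n]$ has gapped subsets precisely if $n\geq2k$. Fix such an $n$ and
  assume:
  \begin{equation}
    \label{eq:IH}
    \text{all gapped cubes $(M,G)$ with $|M|\leq n$ are $\cX$-local.}
  \end{equation}
  Call a complex $K$ on $[n]$ \emph{local} if $\cX([n])\to\cX(K)$ is an
  equivalence, and abbreviate $H(G)=H([n],G)$. We show, for each gapped
  $G\subseteq[n]$, that $L_n$ is local if and only if $H(G)$ is local.
  Both implications of the theorem then follow by induction on $n$.

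  Write each gapped subset of $[n]$ as an increasing sequence, and list these
  subsets in lexicographic order as $G_1,\dots,G_r$. Thus
  $G_1=\{0,2,\dots,2k\}$.

  \emph{Step 1: $L_n$ is local if and only if $H(G_1)$ is.}
  Put $K_j=H(G_1)\cap\dots\cap H(G_j)$. By Lemma~\ref{lem:nonfaces},
  \[
    L_n=K_r\subseteq\dots\subseteq K_1=H(G_1).
  \]
  Let $j\geq2$ and $G_j=\{g_0<\dots<g_k\}$. The difference
  $K_{j-1}\setminus K_j$ consists of those $\sigma$ which contain $G_j$ and no
  earlier member of the list. We claim that these are the $\sigma$ with
  $G_j\subseteq\sigma\subseteq M_j$, where
  \[
    M_j=\{g_0,g_0+1\}\cup\dots\cup\{g_{k-1},g_{k-1}+1\}\cup\{g_k,\dots,n\}.
  \]
  Indeed, if $\sigma\supseteq G_j$ has an element $x\notin M_j$, then replacing
  the least $g_i>x$ by $x$ gives an earlier gapped set inside $\sigma$.
  Conversely, the elements of $M_j$ below $g_i$ form $i$ edges of $[n]$. So a
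  member $\{h_0<\dots<h_k\}$ of the list which lies in $M_j$ has $h_i\geq g_i$
  for all $i$, and does not precede $G_j$. This proves the claim.

  The set $G_j$ is gapped in $M_j$, and $M_j\neq[n]$ because $G_j\neq G_1$.
  By \eqref{eq:IH} and Lemma~\ref{lem:attach}, each map
  $\cX(K_{j-1})\to\cX(K_j)$ is an equivalence. Hence so is
  $\cX(H(G_1))\to\cX(L_n)$.

  \emph{Step 2: $H(G)$ is local if and only if $H(G_1)$ is.}
  Let $G=\{g_0<\dots<g_k\}$ be gapped and different from $G_1$, and let $i$ be
  least with $g_i>2i$. Sliding $g_i$ to $g_i-1$ gives an earlier gapped set
  $G'$. For $K=H(G)\cap H(G')$ we have
  \begin{align*}
    H(G)\setminus K
    &=\{\sigma\mid G'\subseteq\sigma\subseteq[n]\setminus\{g_i\}\},\\
    H(G')\setminus K
    &=\{\sigma\mid G\subseteq\sigma\subseteq[n]\setminus\{g_i-1\}\}.
  \end{align*}
  The set $G'$ is still gapped in $[n]\setminus\{g_i\}$ because
  $g_i+1\notin G'$, and $G$ is still gapped in $[n]\setminus\{g_i-1\}$ because
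  $g_i-2\notin G$. By \eqref{eq:IH} and Lemma~\ref{lem:attach}, both maps
  $\cX(H(G))\to\cX(K)\leftarrow\cX(H(G'))$ are equivalences.
  So $H(G)$ is local if and only if $H(G')$ is, and finitely many slides lead
  to $G_1$.
\end{proof}

\begin{Rem}
  Any class of cubes lying between the gapped and the strongly biCartesian ones
  now characterizes the lower $(2k-1)$-Segal objects. Taking the strongly
  biCartesian cubes of injective maps recovers their description as polynomial
  functors of degree $\leq k$ \cite[Theorem~7.2.1]{Walde}.
\end{Rem}

\end{document}
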